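# The Hofstra–Warren realizability model via universal covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofstra and Warren proved that their combinatorial realizability model is sound and complete for 1-truncated Martin-Löf type theory over a graph. We give a short proof for the same theory and the same model. The key observation is that every pointed context has a universal cover in the strict sense: lifts exist and are unique up to definitional equality. This replaces the coherence calculations for syntactic groupoids. The eliminators for Σ, identity types and natural numbers then all come from one fact: a section of a set-valued functor extends uniquely along an equivalence of groupoids.

## 1. Introduction

### The theory

Let $G$ be a reflexive graph. The theory $\mathbb T_1[G]$ is intensional Martin-Löf type theory with $\Pi$, $\Sigma$, $\mathrm{Id}$ and $\mathsf N$. It has the usual computation rules and no η-rules. We write $r$ for reflexivity, and $\mathsf{split}$, $\mathsf J$, $\mathsf{rec}$ for the dependent eliminators.

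There is a base type $G$, a constant $a:G$ for each vertex, and a constant $f:\mathrm{Id}(a,b)$ for each edge. Identity edges equal $r$. In every context we have the *truncation rule*: if $p,q:\mathrm{Id}_A(a,b)$ and $\mathrm{Id}(p,q)$ is inhabited, then $p=q$.

Syntax is always taken modulo definitional equality. We use these standard derived terms:

- transport, which is the identity along $r$;
- composition and inversion of paths, which satisfy the groupoid laws propositionally, hence definitionally by truncation;
- projections $\mathsf{fst},\mathsf{snd}$ and a path $\eta_w:\mathrm{Id}(\langle\mathsf{fst}\,w,\mathsf{snd}\,w\rangle,w)$, all defined by $\mathsf{split}$.

The closed terms and closed paths of a closed type $A$ thus form a groupoid $|A|$.

A *model* is a category with families (CwF) with operations that obey the rules of the theory and commute strictly with substitution. As in [HW], we use the standard fact that the term model $\mathcal C$ is initial: it has a unique structure-preserving morphism to every model [Ho].

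**Theorem (Hofstra–Warren).** *Let $R:|G|\to\mathbf{Set}$ be a functor. Suppose that elements $\alpha_a\in R(a)$ are given for the vertices $a$, with $R(f)(\alpha_a)=\alpha_b$ for every edge $f:a\to b$. Then the CwF $\mathbf{Real}(R)$ is a sound and complete model of $\mathbb T_1[G]$.*

The CwF is defined in Section 4. The main application is that $|G|$ is equivalent to the free groupoid on $G$, a result used in [AHW].

### Previous work

The proof in [HW] has two parts. The first constructs a groupoid $|\Gamma|$ for each context and a functor for each substitution. It uses sequential $\mathsf J$-terms, pseudofunctors, and comparison paths for weakening and substitution, whose coherence must be checked. The second part glues realizers onto these groupoids by explicit reindexing formulas.

The most conceptual treatment I know is Shulman's [Sh]. He glues along a groupoid-valued global sections functor, and also handles a univalent universe. His argument rests on the homotopy theory of fibration categories and on Reedy fibrations, and it is formulated with η-rules.

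Gambino and Garner [GG] and Garner [Ga] construct groupoids of contexts by means of identity contexts. General gluing theorems appear in [KHS] and [dB]. They take a suitable functor as input, so they leave the first part to be done.

### What is new

The theorem, the gluing architecture and the realizability clauses are those of [HW]. The proof differs in two ways.

1. **The groupoids come from a universal property.** One extension lemma, proved by a single transport, gives strict universal covers of contexts. The groupoid laws and functoriality then hold because two lifts that agree at a point are equal. We need no elimination rule for identity contexts, no coherence isomorphisms, and no theory of fibration categories.
2. **The eliminators come from unique extension.** Their realizers are natural by construction. Their stability under substitution follows from uniqueness.

To my knowledge, the first construction is new in this setting. Defining fundamental groupoids by maps between universal covers is classical; see [BK] for an abstract version. Covering theory up to homotopy is familiar inside homotopy type theory [MO]. A syntactic notion of contractible context appears in [Br]. Lemma 2(b) adapts the usual derivation of based path induction from the contractibility of singletons.

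## 2. Elementary facts about groupoids

A *family* on a groupoid $X$ is a functor $P:X\to\mathbf{Set}$. We write $h\cdot\alpha$ for $P(h)(\alpha)$, and $\int P$ for the groupoid of elements. A *section* of $P$ is a choice of $s(x)\in P(x)$ with $h\cdot s(x)=s(x')$ for every $h:x\to x'$.

A functor $q:E\to D$ is an *isofibration* if every arrow out of $qe$ lifts to an arrow out of $e$. Isofibrations are closed under composition and pullback, and $\int P\to X$ is one. A groupoid is *codiscrete* if it is nonempty and has exactly one arrow between any two objects.

The following lemma is standard. Part (c) is the set-valued case of the dependent product of [HS].

**Lemma 1.**

(a) *An isofibration with codiscrete fibres is an equivalence. The pullback of an equivalence along an isofibration is an equivalence.*

(b) *If $I:Y\to Z$ is an equivalence and $P$ is a family on $Z$, every section of $PI$ is the restriction of a unique section of $P$.*

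(c) *Let $q:E\to D$ be an isofibration and $Q$ a family on $E$. The sets*
$$(q_*Q)(d)=\{\text{sections of }Q\text{ over the fibre }E_d\}$$
*form a family on $D$ whose sections are the sections of $Q$. This construction commutes with pullback along any functor $D'\to D$.*

*Proof.* (a) An isofibration $q$ with codiscrete fibres is surjective on objects. An arrow $qe\to qe'$ lifts to an arrow out of $e$, which we correct within a fibre so that it ends at $e'$. Two such lifts differ by an automorphism in a fibre, so they are equal. For the second claim, full faithfulness is stable under pullback, and essential surjectivity follows by lifting arrows.

(b) Given a section $s$ of $PI$, we must put $\tilde s(z)=h\cdot s(y)$ for any $h:Iy\to z$. This is independent of $(y,h)$ because $I$ is full. Independence shows that $\tilde s$ is a section.

(c) For $h:d\to d'$ put $(h\cdot\varphi)(e')=g\cdot\varphi(e)$, where $g:e\to e'$ is any arrow over $h$. Such an arrow exists. Two choices differ by an arrow of $E_d$, so they give the same value. Composing the chosen arrows shows that $h\cdot\varphi$ is a section and that the action is functorial.

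A collection $(\varphi_d)$ is then a section of $q_*Q$ exactly when it is compatible with every arrow of $E$. Finally, pullback changes neither the fibres nor the arrows over a given arrow. ∎

## 3. Universal covers of contexts

Write $1$ for the empty context. A *point* of $\Gamma$ is a substitution $1\to\Gamma$. For a term $\Gamma\vdash a:A$, put
$$\Gamma^a=(\Gamma,\ y:A,\ z:\mathrm{Id}(a,y)).$$

Call a context $K$ *contractible* if it has a point and has the following extension property. For every point $k$ and type $A$ over $K$, every closed term of $A[k]$ is $t[k]$ for some $K\vdash t:A$. The empty context is contractible.

**Lemma 2.** *Let $K$ be contractible.*

(a) *Two terms of an identity type over $K$ that agree at one point are equal.*

(b) *For every $K\vdash a:A$, the context $K^a$ is contractible.*

*Proof.* (a) If $p[k]=q[k]$, extend $r$ to a term of $\mathrm{Id}(p,q)$ over $K$ and apply truncation.

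(b) Each point $k$ of $K$ gives a point $(k,a[k],r)$ of $K^a$. Now let $(k,b,p)$ be any point, $C(y,z)$ a type over $K^a$, and $t$ a closed term of $C[k,b,p]$. Extend $b,p,t$ successively to terms over $K$:
$$\bar b:A,\qquad \bar p:\mathrm{Id}(a,\bar b),\qquad \bar t:C(\bar b,\bar p).$$
By $\mathsf J$ there is a path $\kappa(v,y,z)$ from $\langle v,r\rangle$ to $\langle y,z\rangle$ in $\sum_{y':A}\mathrm{Id}(v,y')$, for variables $v,y:A$ and $z:\mathrm{Id}(v,y)$. Transport $\bar t$ in the family $w\mapsto C(\mathsf{fst}\,w,\mathsf{snd}\,w)$ along
$$\kappa(a,y,z)\circ\kappa(a,\bar b,\bar p)^{-1}.$$
The result is a term of $C(y,z)$. At the point $(k,b,p)$ the displayed path equals $r$, so this term takes the value $t$. ∎

Call a substitution $e:U\to\Gamma$ a *covering* if it has the following lifting property. Let $K$ be contractible, let $\sigma:K\to\Gamma$, and let $k,u$ be points of $K,U$ with $\sigma k=eu$. Then there is a unique $\tilde\sigma:K\to U$ with
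$$e\tilde\sigma=\sigma,\qquad \tilde\sigma k=u.$$
A *universal cover* of $\Gamma$ at a point $c$ is a covering $U\to\Gamma$ with $U$ contractible, together with a base point of $U$ over $c$.

**Lemma 3.** *Every context has a universal cover at every point. Explicitly, let $e:U\to\Gamma$ be a universal cover at $c$, with base point $u$. Let $a:A[c]$ be closed, and let $U\vdash\bar a:A[e]$ be any term with $\bar a[u]=a$. Then*
$$(e,y):U^{\bar a}\to\Gamma.A,\qquad\text{with base point }(u,a,r),$$
*is a universal cover at $(c,a)$.*

*Proof.* The context $U^{\bar a}$ is contractible by Lemma 2(b). A lift of $(\sigma,b):K\to\Gamma.A$ consists of a lift $\tilde\sigma$ of $\sigma$ and a term $K\vdash p:\mathrm{Id}(\bar a[\tilde\sigma],b)$. Prescribe their values at $k$. Then $\tilde\sigma$ exists uniquely because $e$ is a covering. The term $p$ exists because $K$ is contractible, and it is unique by Lemma 2(a).

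A term $\bar a$ always exists, since $U$ is contractible. The first claim follows by induction on the context, starting with the identity of $1$. ∎

### The groupoid of a context

Choose universal covers $e_c:\Gamma_c\to\Gamma$ with base points $1_c$. The objects of $|\Gamma|$ are the points of $\Gamma$. An arrow $p:c\to d$ is a point of $\Gamma_c$ over $d$.

By unique lifting, such arrows correspond bijectively to maps $\hat p:\Gamma_d\to\Gamma_c$ over $\Gamma$, via $\hat p(1_d)=p$. Composing these maps makes $|\Gamma|$ a category, with identities $1_c$ and composition
$$q\circ p=\hat p(q).$$
The map $\Gamma_c\to\Gamma_d$ over $\Gamma$ that sends $p$ to $1_d$ is inverse to $\hat p$, since both composites fix a point. So $|\Gamma|$ is a groupoid.

For $m:\Delta\to\Gamma$ and a point $d$ of $\Delta$, let $m_d:\Delta_d\to\Gamma_{md}$ be the lift of $me_d$ that preserves base points. Define
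$$|m|(d)=md,\qquad |m|(p)=m_d(p)\quad\text{for }p:d\to d'.$$
We have
$$m_d\,\hat p=\widehat{m_d(p)}\,m_{d'},\qquad (nm)_d=n_{md}\,m_d,\qquad \mathrm{id}_d=\mathrm{id}.$$
In each equation, the two sides are lifts of the same map and agree at the base point. The first equation says that $|m|$ preserves composition. The others say that $|-|:\mathcal C\to\mathbf{Gpd}$ is a functor.

Two universal covers at the same point are uniquely isomorphic as pointed objects over $\Gamma$. By uniqueness of lifts, these isomorphisms commute with all $\hat p$ and $m_d$. We may therefore compute with any choice of covers.

**Proposition 4.**

(a) *If $K$ is contractible, then $|K|$ is codiscrete. In particular, $|1|$ is terminal.*

(b) *The projection $|\Gamma.A|\to|\Gamma|$ is an isofibration. Its pullback along $|m|:|\Delta|\to|\Gamma|$ is $|\Delta.A[m]|\to|\Delta|$.*

(c) *For closed $A$, the groupoid $|1.A|$ is the usual groupoid $|A|$. The projection $|1^a|\to|A|$ sends the unique arrow $(a,r)\to(b,p)$ to $p$.*

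(d) *The constructor substitutions*
$$\mathsf{refl}:\Gamma.A\to\Gamma.A.A.\mathrm{Id},\qquad \mathsf{pair}:\Gamma.A.B\to\Gamma.\Sigma_AB$$
*induce equivalences of groupoids.*

*Proof.* (a) The identity of $K$ is a universal cover at every point.

(b) By Lemma 3, the arrows out of $(c,a)$ are the points $(h,b,p)$ of $(\Gamma_c)^{\bar a}$. The projection sends such an arrow to $h$. So $(h,\bar a[h],r)$ lifts $h$.

If $c=md$, construct the cover of $\Delta.A[m]$ at $(d,a)$ using the term $\bar a[m_d]$. The map on arrows out of $(d,a)$ is then $(h,b,p)\mapsto(m_dh,b,p)$. Hence the square is a pullback on arrows, as it is on objects.

(c) The cover at $a$ is $1^a$, whose points are the closed paths out of $a$. By uniqueness, $\hat p(y,z)=(y,z\circ p)$, so composition is the usual one. For the last claim, the pointed lift of the projection $1^a\to1.A$ is the identity of $1^a$.

(d) Every projection $|\Delta^a|\to|\Delta|$ is an equivalence. Indeed, by (b) it is an isofibration with fibres $|1^{a[d]}|$, and these are codiscrete by (a). The map $\mathsf{refl}$ is a section of such a projection, so $|\mathsf{refl}|$ is an equivalence.

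Next, $\mathsf{pr}=(\mathsf{fst},\mathsf{snd})$ satisfies $\mathsf{pr}\circ\mathsf{pair}=\mathrm{id}$. Put $\Delta=(\Gamma,w:\Sigma_AB)$ and $w'=\langle\mathsf{fst}\,w,\mathsf{snd}\,w\rangle$. The projection $\Delta^{w'}\to\Delta$ has two sections, $(y,z)=(w',r)$ and $(y,z)=(w,\eta_w)$. They induce isomorphic functors, because the projection induces an equivalence. Composing both with the substitution $\Delta^{w'}\to\Delta$ given by $w:=y$ yields $|\mathsf{pair}\circ\mathsf{pr}|\cong\mathrm{id}$. ∎

## 4. The model

### 4.1 The category with families

A *context* of $\mathbf{Real}(R)$ is a pair $\mathbf\Gamma=(\Gamma,\ \pi:X\to|\Gamma|)$, where $\pi$ is an isofibration of groupoids. A *morphism* $(\Delta,X')\to(\Gamma,X)$ is a substitution $m$ together with a functor $F:X'\to X$ over $|m|$. The terminal context is $(1,|1|)$.

For a list of types $\Theta$ extending $\Gamma$, put
$$X.\Theta=X\times_{|\Gamma|}|\Gamma.\Theta|.$$
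Its objects are pairs $(x,\theta)$ with $\theta$ a closed instance of $\Theta[\pi x]$. Both of its projections are isofibrations. By Proposition 4(b,c), the fibre of $X.A$ over $x$ is $|A[\pi x]|$.

We use two kinds of induced functor.

- A substitution $\Gamma.\Theta\to\Gamma.\Theta'$ over $\Gamma$ induces $X.\Theta\to X.\Theta'$.
- A morphism $(m,F)$ induces $F.\Theta:X'.\Theta[m]\to X.\Theta$. By Proposition 4(b), this is a pullback of $F$, and it is the identity on fibres.

Since $|-|$ is a functor, these constructions respect composition and commute with each other. Now define the remaining structure.

- A *type* over $\mathbf\Gamma$ is a pair $\mathbf A=(A,P)$, where $A$ is a type over $\Gamma$ and $P$ is a family on $X.A$. Substitution sends it to $(A[m],P\circ F.A)$.
- A *realizer* of $\Gamma\vdash t:A$ is a section of the restriction of $P$ along the functor $X\to X.A$ induced by $t$.
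- A *term* of $\mathbf A$ is a pair $(t,\tau)$ with $\tau$ a realizer of $t$. Substitution sends it to $(t[m],\tau F)$.
- The *extension* $\mathbf\Gamma.\mathbf A$ is $(\Gamma.A,\ \int P\to X.A\to|\Gamma.A|)$.

Substitution is strictly functorial. A morphism into $\mathbf\Gamma.\mathbf A$ over $(m,F)$ consists of a term $t:A[m]$ and a lift to $\int P$ of the induced functor $X'\to X'.A[m]\to X.A$. Such a lift is exactly a realizer of $t$. So we have a CwF.

### 4.2 The extension principle

Lemma 1(b) gives the following.

> **(E)** Let $(i,I)$ be a morphism of contexts with $I$ an equivalence. Let $(C,Q)$ be a type over its codomain and $t$ a syntactic term of $C$. Then every realizer of $t[i]$ is the restriction of a unique realizer of $t$.

We apply (E) with $i$ a constructor, and with $t$ equal to $\mathsf{split}(\psi)$ or $\mathsf J(\psi)$. Since $t[i]=\psi$, a realizer of $\psi$ determines a realizer of $t$ that satisfies the computation rule.

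If the type former and its constructor commute with substitution, then so does this eliminator. The two terms to be compared have the same syntactic part and the same restriction along the constructor, so (E) makes them equal.

For $\Sigma$ and $\mathrm{Id}$ it therefore suffices to define the type and constructor, stably under substitution, and to show that the constructor's functor is an equivalence. As usual, we give operations on variables. Their other instances are obtained by substitution.

In Sections 4.3–4.5, $\mathbf A=(A,P)$ is a type over $\mathbf\Gamma=(\Gamma,X)$. We put $Y=\int P$, with objects $(x,a,\alpha)$. For $\Pi$ and $\Sigma$, we also fix a type $\mathbf B=(B,Q)$ over $\mathbf\Gamma.\mathbf A$.

### 4.3 Dependent products

Let $q:Y.\Pi_AB\to X.\Pi_AB$ be the projection. It is a pullback of the isofibration $Y\to X$. Application induces a functor $\mathrm{ev}:Y.\Pi_AB\to Y.B$. Define
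$$\mathbf\Pi_{\mathbf A}\mathbf B=\bigl(\Pi_AB,\ q_*(Q\circ\mathrm{ev})\bigr).$$
An element of this family at $(x,f)$ is a function
$$(a,\alpha)\longmapsto\varphi(a,\alpha)\in Q(x,a,\alpha,\mathsf{app}(f,a))$$
that is natural on the fibre $Y_x$.

Substitution pulls back $q$ and commutes with $\mathrm{ev}$, so it preserves this type by Lemma 1(c). It does so strictly, since the elements on both sides are the same functions of $(a,\alpha)$.

Let $\Gamma\vdash f:\Pi_AB$. The pullback of $q$ along the functor induced by $f$ is $Y\to X$. Lemma 1(c) therefore gives a bijection between realizers $\varphi$ of $f$ and realizers $\tau$ of $\Gamma,v:A\vdash\mathsf{app}(f,v):B$, namely
$$\varphi(x)(a,\alpha)=\tau(x,a,\alpha).$$
One direction interprets application. The other interprets abstraction, because $\mathsf{app}(\lambda v.t,v)=t$. The β-rule holds because the two directions are inverse. The displayed formula commutes with substitution.

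### 4.4 Dependent sums

Both functors in $\int Q\to Y.B\to X.A.B$ lift arrows uniquely, once the source of the lift is given. So the fibres
$$M(x,a,b)=\{(\alpha,\beta):\alpha\in P(x,a),\ \beta\in Q(x,a,\alpha,b)\}$$
of the composite form a family on $X.A.B$, with $\int M\cong\int Q$. Define
$$\mathbf\Sigma_{\mathbf A}\mathbf B=(\Sigma_AB,\ M\circ\mathsf{pr}).$$
Since $\mathsf{pr}\circ\mathsf{pair}=\mathrm{id}$, the substitution $\mathsf{pair}$ lifts to a functor
$$\textstyle\int M\to\int(M\circ\mathsf{pr}),\qquad (x,a,b,(\alpha,\beta))\mapsto(x,\langle a,b\rangle,(\alpha,\beta)).$$
This is the constructor. The type and the constructor commute with substitution because $M$, $\mathsf{pr}$ and $\mathsf{pair}$ do.

The displayed functor is the pullback of $|\mathsf{pair}|$ along the isofibration $\int(M\circ\mathsf{pr})\to|\Gamma.\Sigma_AB|$. It is an equivalence by Proposition 4(d) and Lemma 1(a). So (E) interprets $\mathsf{split}$.

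### 4.5 Identity types and truncation

The groupoid $Z=Y.A.\mathrm{Id}$ has objects $(x,a,\alpha,b,p)$, where $p:\mathrm{Id}(a,b)$. The functor
$$\rho:Y\to Z,\qquad (x,a,\alpha)\mapsto(x,a,\alpha,a,r),$$
is the pullback of $|\mathsf{refl}|$ along an isofibration, so it is an equivalence.

Let $P'$ be the restriction of $P$ along $Z\to Y.A\to X.A$, so that $P'(x,a,\alpha,b,p)=P(x,b)$. The family $P'\rho$ has the section $(x,a,\alpha)\mapsto\alpha$. By Lemma 1(b), this extends to a section $s$ of $P'$.

To compute $s$, use the arrow $(a,r)\to(b,p)$ in the fibre $|1^a|$ of $Z\to Y$. Proposition 4(c) gives
$$s(x,a,\alpha,b,p)=p\cdot\alpha,$$
where $p$ acts as an arrow in the fibre of $X.A$ over $x$.

To define the identity type over $\mathbf\Gamma.\mathbf A.\mathbf A$, we must give a family on $\int P'$. Take
$$(x,a,\alpha,b,\beta,p)\longmapsto\{\star\mid p\cdot\alpha=\beta\}.$$
Arrows preserve the condition because $s$ is a section, so this is a family. Reflexivity is realized because $r\cdot\alpha=\alpha$. Both definitions commute with substitution, since $F.A$ is the identity on fibres.

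The groupoid of the extended context $\mathbf\Gamma.\mathbf A.\mathbf A.\mathbf{Id}$ is the graph of $s$, so it is isomorphic to $Z$. Under this isomorphism the constructor is the equivalence $\rho$. So (E) interprets $\mathsf J$.

For truncation, let $\mathbf p,\mathbf q$ be terms of an identity type such that $\mathbf{Id}(\mathbf p,\mathbf q)$ has a term. Their syntactic parts are equal by truncation in $\mathcal C$. Their realizers are equal because they take values in subsets of $\{\star\}$. Hence $\mathbf p=\mathbf q$.

### 4.6 Natural numbers

Write $\underline n$ for the $n$th numeral. Over the terminal context, define $\mathbf N=(\mathsf N,P_{\mathsf N})$ by
$$P_{\mathsf N}(t)=\{(n,\tau):n\in\mathbb N,\ \tau:t\to\underline n\text{ in }|\mathsf N|\},\qquad h\cdot(n,\tau)=(n,\tau h^{-1}).$$
Zero is realized by $(0,r)$. Successor is realized by $(n,\tau)\mapsto(n+1,|\mathsf S|\tau)$, which is natural because $|\mathsf S|$ is a functor. The semantic numeral $\mathbf n$ is thus realized by $(n,r)$. In other contexts, we obtain these data by weakening.

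The groupoid $\int P_{\mathsf N}$ is the disjoint union of the codiscrete groupoids $|\mathsf N|/\underline n$. The groupoid of $\mathbf\Gamma.\mathbf N$ is $X\times\int P_{\mathsf N}$. So the numerals together give an equivalence
$$\textstyle\coprod_nX\to X\times\int P_{\mathsf N}.$$
Lemma 1(b) now gives the following form of (E).

> For any type over $\mathbf\Gamma.\mathbf N$, a realizer of a syntactic term $t$ is the same as a sequence of realizers of the terms $t[\underline n]$.

Given the premises $\mathbf b$ and $\mathbf g$ of the elimination rule, define semantic terms
$$\mathbf t_0=\mathbf b,\qquad \mathbf t_{n+1}=\mathbf g[\mathbf n,\mathbf t_n].$$
The syntactic part of $\mathbf t_n$ is $\mathsf{rec}(b,g,\underline n)$. Hence there is a unique term $\mathbf{rec}$ with syntactic part $\mathsf{rec}(b,g,v)$ and with $\mathbf{rec}[\mathbf n]=\mathbf t_n$ for all $n$.

The zero rule holds by definition. The two sides of the successor rule $\mathbf{rec}[\mathbf S\mathbf v]=\mathbf g[\mathbf v,\mathbf{rec}]$ have the same syntactic part and agree at every numeral, so they are equal. Each $\mathbf t_n$ commutes with substitution in $\mathbf\Gamma$, by induction on $n$. By uniqueness, so does $\mathbf{rec}$.

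### 4.7 Proof of the theorem

Interpret the base type by $(G,R)$, a vertex $a$ by $(a,\alpha_a)$, and an edge $f:a\to b$ by $(f,\star)$. The last is a term precisely because $f\cdot\alpha_a=\alpha_b$. Identity edges equal reflexivity because this holds syntactically and realizers of paths are unique. So $\mathbf{Real}(R)$ is a model of $\mathbb T_1[G]$.

Initiality gives a structure-preserving interpretation $[\![-]\!]:\mathcal C\to\mathbf{Real}(R)$. This is soundness.

Taking syntactic parts is a morphism of models $U:\mathbf{Real}(R)\to\mathcal C$. By initiality, $U[\![-]\!]=\mathrm{id}$. Hence types or terms with equal interpretations are definitionally equal. Also, a type whose interpretation has a term is inhabited in the theory. This is completeness. ∎

## 5. Applications

We recover the applications in [HW]. Let $\mathcal F(G)$ be the free groupoid on $G$, and let $\Phi:\mathcal F(G)\to|G|$ be the canonical functor. Interpreting the base type as $\mathcal F(G)$ in the groupoid model [HS] gives a functor $\Psi:|G|\to\mathcal F(G)$ with $\Psi\Phi=\mathrm{id}$.

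**Corollary 5.**

(a) *Under the hypotheses of the theorem, the $\alpha_a$ extend to a section of $R$.*

(b) *Let $F_0,F_1:|G|\to H$ be functors to a groupoid. Arrows $F_0a\to F_1a$, given at the vertices and natural along the edges, extend to a natural transformation.*

(c) *The functors $\Phi$ and $\Psi$ are inverse equivalences.*

(d) *Every closed term of $\mathsf N$ is propositionally equal to a numeral.*

*Proof.* (a) For closed $t:G$, write $[\![t]\!]=(t,\alpha_t)$. Every closed $p:\mathrm{Id}(t,t')$ is realized, which says that $p\cdot\alpha_t=\alpha_{t'}$.

(b) Apply (a) to $R(t)=H(F_0t,F_1t)$, with $p\cdot\alpha=F_1(p)\,\alpha\,F_0(p)^{-1}$.

(c) The functors $\mathrm{id}$ and $\Phi\Psi$ agree on vertices and edges. Apply (b) with identity arrows.

(d) The realizer in $[\![t]\!]$ is a path from $t$ to a numeral. ∎

## 6. Agreement with the original definitions

Nothing above depends on this section. It checks that the model we constructed is the one in [HW].

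**Groupoids.** In [HW], an arrow $c\to d$ of $|\Gamma|$ is a list of paths
$$h_i:\mathrm{Id}(c_i*h_1*\cdots*h_{i-1},\,d_i),$$
where $*$ denotes transport. In Lemma 3, choose $\bar a$ to be the iterated transport of $a$ along the preceding path variables. The points of $\Gamma_c$ over $d$ are then exactly these lists.

Their composite $q\circ p$ and their image $|m|(p)$ are given by terms that still make sense when $q$, respectively $p$, and its endpoint are variables. These terms define lifts $\Gamma_d\to\Gamma_c$ and $\Delta_d\to\Gamma_{md}$, which send the base point to $p$ and to the base point respectively. By uniqueness, they are our $\hat p$ and $m_d$. So the two functors $|-|$ agree.

**The CwF.** Section 4.1 is their definition, with $X.A$ written for their $\|\Gamma,x:A\|$. They treat syntactic groupoids and functors as a copy of $\mathcal C$, so a morphism remembers its substitution. Their fibrations are cloven, but their morphisms need not preserve cleavages. The choices of $\bar a$ supply cleavages for context extensions.

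**Type formers.** The clauses for $G$, $\Pi$, $\Sigma$ and $\mathrm{Id}$ are theirs. They realize $t:\mathsf N$ by a path to the numeral $\#t$ that denotes the value of $t$ in the groupoid model. Since $\mathsf N$ is discrete there, a path $t\to\underline n$ forces $\underline n=\#t$. Their family is therefore canonically isomorphic to $P_{\mathsf N}$. Finally, Sections 4.2 and 4.6 show that the computation rules determine the realizers of $\mathsf{split}$, $\mathsf J$ and $\mathsf{rec}$ uniquely.
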